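# Short proofs for the higher $q,t$-Catalan polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Li and Loehr proved, for all $m$ and all $n\le4$, that the area–dinv polynomial $C_n^{(m)}(q,t)$ equals the Garsia–Haiman sum, and they proved its $q,t$-symmetry bijectively. We give a short proof of both statements that uses no chains. For $n=4$, one injection carries the words for $m-1$ into the words for $m$. The words it misses are determined by their area and dinv, and these pairs form a symmetric set of lattice points in a trapezoid. We also give an independent elementary proof of the equality for all $m$ and all $n$, by computing the trace of one operator in two bases.

## 1. Introduction

Write $u_+=\max(u,0)$ and $\mathbb N=\{0,1,2,\dots\}$. Let $W_n^{(m)}$ be the set of *$m$-Dyck words* $\gamma=(\gamma_0,\dots,\gamma_{n-1})\in\mathbb N^n$, defined by $\gamma_0=0$ and $\gamma_i\le\gamma_{i-1}+m$. For $i<j$, the *gap* between the letters $\gamma_i$ and $\gamma_j$ is $\gamma_j-\gamma_i$ if $\gamma_i\le\gamma_j$, and $\gamma_i-\gamma_j-1$ otherwise. Put
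$$
\operatorname{area}\gamma=\sum_i\gamma_i,\qquad
\operatorname{dinv}\gamma=\sum_{i<j}\bigl(m-\operatorname{gap}(\gamma_i,\gamma_j)\bigr)_+,\qquad
C_n^{(m)}=\sum_{\gamma\in W_n^{(m)}}q^{\operatorname{area}\gamma}\,t^{\operatorname{dinv}\gamma}.
$$
The summand of dinv is the function $\mathrm{sc}_m(\gamma_i-\gamma_j)$ of [L, LLL].

Draw partitions in English notation, and identify the cell in row $j+1$ and column $i+1$ with the monomial $q^it^j$. Let $a(c)$ and $l(c)$ be the arm and leg of a cell $c$, and put $M=(1-q)(1-t)$. With $c$ running over the cells of $\mu$, set
$$
T_\mu=\prod_c c,\quad B_\mu=\sum_c c,\quad \Pi_\mu=\prod_{c\ne1}(1-c),\quad
w_\mu=\prod_c\bigl(q^{a(c)}-t^{l(c)+1}\bigr)\bigl(t^{l(c)}-q^{a(c)+1}\bigr).
$$
The Garsia–Haiman sum [GH] is
$$
AC_n^{(m)}=\sum_{\mu\vdash n}g_\mu T_\mu^{\,m+1},\qquad g_\mu=\frac{MB_\mu\Pi_\mu}{w_\mu}.
$$
Conjugating $\mu$ exchanges $q$ and $t$ in $g_\mu$ and $T_\mu$.

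The main theorem of Lee, Li and Loehr [LLL] is the following.

**Theorem 1.** *Let $m\ge1$ and $n\le4$. Then $C_n^{(m)}=AC_n^{(m)}$, and there is an explicit involution of $W_n^{(m)}$ that exchanges area and dinv.*

They state the equality for general $n$ as a conjecture of Haiman and Loehr. It is now known, and we prove it too.

**Theorem 2.** *$C_n^{(m)}=AC_n^{(m)}$ for all $m,n\ge1$.*

### Previous proofs

For $n=4$, the proof in [LLL] glues two partial chain maps and determines their images. It splits the heads and the tails of the chains into three families each, and matches them using two further chain maps. A separate construction turns this matching into an involution.

Gorsky and Mazin [GM] proved the symmetry for $n=3$. Gorsky, Hawkes, Schilling and Rainbolt [GHSR] extended the case $n=4$ to a three-parameter family, again using chains. Xin and Zhang [XZ] reproved the symmetry for $n=4$ by computer-assisted partition analysis in eight cases, and Beck et al. [B+] used polyhedral cones.

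Theorem 2 for $m=1$ is due to Garsia and Haglund [GHag]. For general $m$ it follows from Mellit's rational shuffle theorem [M], and from the shuffle theorem of Blasiak, Haiman, Morse, Pun and Seelinger [BHMPS]. These rest on Macdonald polynomials, together with the Dyck path algebra or the elliptic Hall algebra. Baek, Hwang, La and Yang [BHLY1] recently gave an elementary proof for $m=1$. Also for $m=1$, Hawkes [H] and Baek et al. [BHLY2] used the involution principle to construct bijections exchanging area and dinv for all $n$.

### What is new

The statements are known, and the contribution is the two proofs.

**Section 2 is a complete proof of Theorem 1.** For $n=4$ it replaces the chain constructions by one injection and a three-row table. The involution and the Garsia–Haiman formula both come from that table.

**Section 3 proves Theorem 2, independently of Section 2.** It uses only divided differences, geometric series and partial fractions. The new step is to view $C_n^{(m)}$ as a trace and to compute that trace from one commutation relation, (10) below. The borrowed ideas are credited at the start of that section.

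We do not give a bijection for $n\ge5$, and we do not treat the rational-slope variants in [LLL, §6].

## 2. Proof of Theorem 1

Write $A$ for area and $D$ for dinv, and put $\sigma F=F(q,t)+F(t,q)$. We allow $m=0$.

*Rank* the letters of a word by the distinct numbers $\gamma_i+i/n$. Thus, of two equal letters, the later one is higher. The gap between two letters is the integer part of the distance between these numbers. We will use the following fact:
$$
\text{two letters of consecutive rank have gap at most } m. \tag{1}
$$
Indeed, the word starts with its lowest letter. So some step $\gamma_{i-1}\to\gamma_i$ starts at or below the lower of the two letters and ends at or above the higher. That step has gap at most $m$.

Throughout, $z$ is the highest letter and $\varepsilon$ is the number of letters after it. Since $\gamma_i\le im$, we have $z\le(n-1-\varepsilon)m$.

### 2.1. The cases $n\le3$

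For $n=1$ both polynomials equal $1$. For $n=2$ the word $(0,z)$ has $(A,D)=(z,m-z)$. The involution is $z\mapsto m-z$. Since $g_{(2)}=1/(q-t)$, we have $C_2^{(m)}=\sigma\bigl(q^{m+1}/(q-t)\bigr)=AC_2^{(m)}$.

For $n=3$ let the letters be $0,y,z$ in increasing rank. By (1),
$$
D=(m-y)+(m-z+y+\varepsilon)+(m-z)_+=\varepsilon+(2m-z)+(m-z)_+ .
$$

* If $z\le m$, then $\varepsilon\in\{0,1\}$ and $D=3m-2z+\varepsilon\ge m$. The range $0\le y\le z-\varepsilon$ of $y$ reads $A+D\le3m\le2A+D$.
* If $z>m$, then $\varepsilon=0$ and $D=2m-z<m$. The range $z-m\le y\le m$ reads $A+D\le3m\le A+2D$.

So $D$ determines $(z,\varepsilon)$, and then $A$ determines $y$. Hence $(A,D)$ is a bijection from $W_3^{(m)}$ to the lattice points of the triangle with vertices $(0,3m)$, $(m,m)$, $(3m,0)$. Reflecting the triangle gives the involution. Summing along the lines $A+D=3m-d$ gives
$$
C_3^{(m)}=\sigma\sum_{d=0}^m\frac{q^{3m-2d+1}t^d}{q-t}=\sigma\,\frac{(q^3)^{m+1}-(qt)^{m+1}}{(q-t)(q^2-t)} .
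$$
This is $AC_3^{(m)}$, because $g_{(3)}=\frac1{(q-t)(q^2-t)}$ and $g_{(2,1)}=\frac{1+q+t}{(q^2-t)(t^2-q)}=-\sigma g_{(3)}$.

### 2.2. The involution for $n=4$

Let the letters be $0,x,y,z$ in increasing rank. Call a word in $W_4^{(m)}$ *primitive* if at least one of the following holds:

* **(a)** the gap between $x$ and $y$ is $0$;
* **(b)** $x=m$, and $x$ directly follows the initial $0$;
* **(c)** $z=y+m$, and $z$ directly follows $y$.

Its *type* is the first of these conditions that holds. The only word for $m=0$ is primitive.

**Lemma 3.** *For $m\ge1$, adding $1$ to $y$ and to $z$ is a bijection $\iota$ from $W_4^{(m-1)}$ to the non-primitive words of $W_4^{(m)}$. It raises both $A$ and $D$ by $2$.*

*Proof.* The map produces an $m$-Dyck word with the same ranking, so it is injective. Clearly it raises $A$ by $2$. The four gaps between $\{0,x\}$ and $\{y,z\}$ grow by $1$, as does $m$, so their terms in $D$ do not change. The other two gaps are unchanged, so by (1) their terms each grow by $1$.

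Conversely, subtracting $1$ from $y$ and $z$ preserves the ranking exactly when (a) fails. In that case every step becomes at most $m-1$, except for a step $0\to x$ or $y\to z$ of size $m$. These exceptions are (b) and (c). ∎

Let $R_m$ be the set of lattice points $(A,D)$ in the trapezoid with vertices
$$(0,6m),\quad(m,3m),\quad(3m,m),\quad(6m,0),$$
omitting the points of the edge $A+D=4m$ at which $D-m$ is odd. This set is invariant under $(A,D)\mapsto(D,A)$.

**Lemma 4.** *The map $(A,D)$ is a bijection from the primitive words of $W_4^{(m)}$ to $R_m$.*

*Proof.* Put $s=x+y$. We first show that every primitive word has
$$
D=\varepsilon+(3m-z)+(2m-z)_++(m-z)_+ . \tag{2}
$$

*Type (a).* The two middle letters, read from left to right, are $\lceil s/2\rceil,\lfloor s/2\rfloor$. Hence $y\le\gamma_1\le m$ and $z\le y+m\le2m$. The gap between $x$ and $z$ is also at most $m$. This is clear if $x=y$, and if $x=y-1$ it holds because $z$ either precedes $x$ or directly follows it. So the pairs $0x$ and $0y$ together contribute $2m-s$ to $D$, and $xz$ and $yz$ together contribute $2m-(2z-s-\varepsilon)$. The pairs $xy$ and $0z$ contribute $m$ and $(m-z)_+$.

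*Type (b).* Here $z\ge m$, and the pairs containing the initial $0$ contribute nothing. The pairs $xy$, $yz$, $xz$ contribute $2m-y$, $\;m-z+y+\varepsilon$, $\;(2m-z)_+$.

*Type (c).* Here $z=y+m\ge m$, and the pairs containing $z$ contribute nothing. The pairs $0x$, $xy$, $0y$ contribute $m-x$, $\;m-y+x+\varepsilon$, $\;(m-y)_+$.

In each case the total is (2).

Now fix $\varepsilon\in\{0,1,2\}$ and $z$ with $0\le z\le(3-\varepsilon)m$. By the definitions, the primitive words with these data are the following.

* Type (a): $z$ is inserted into $(0,\lceil s/2\rceil,\lfloor s/2\rfloor)$, where $0\le s\le2z-\varepsilon$ (so that $z$ is highest) and $2z-2m-\varepsilon\le s\le2m$ (so that the word is $m$-Dyck).
* Type (b): $(0,m,y,z)$ or $(0,m,z,y)$, according as $\varepsilon=0$ or $1$, where $m<y\le z-\varepsilon$ and $z-m\le y\le2m$.
* Type (c): $(0,x,z-m,z)$ or $(0,z-m,z,x)$, according as $\varepsilon=0$ or $1$, where $0\le x<z-m-\varepsilon$ and $z-2m\le x<m$.

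Within each type, $s$ determines the word. The table records (2) and these ranges.

| $z$ | $\varepsilon$ | $D$ | type (c) | type (a) | type (b) |
|---|---|---|---|---|---|
| $0\le z\le m$ | $0,1,2$ | $6m-3z+\varepsilon$ | none | $0\le s\le2z-\varepsilon$ | none |
| $m<z\le2m$ | $0,1$ | $5m-2z+\varepsilon$ | $z-m\le s<2z-2m-\varepsilon$ | $2z-2m-\varepsilon\le s\le2m$ | $2m<s\le m+z-\varepsilon$ |
| $2m<z\le3m$ | $0$ | $3m-z$ | $2z-3m\le s<z$ | none | $z\le s\le3m$ |

Each integer $D\in[0,6m]$ comes from exactly one pair $(z,\varepsilon)$. In each row the ranges of $s$ are disjoint and join into one interval. Since $A=s+z$, the three rows therefore give, once each, the points with
$$
\begin{aligned}
&3m\le D, && A+D\le6m\le3A+D;\\
&m\le D<3m, && 4m+\varepsilon\le A+D\le6m,\quad\text{where }\varepsilon=(D-m)\bmod 2;\\
&0\le D<m, && A+D\le6m\le A+3D.
\end{aligned}
$$
These are exactly the points of $R_m$. ∎

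By Lemma 3, every word of $W_4^{(m)}$ is uniquely $\iota^k(p)$, with $0\le k\le m$ and $p\in W_4^{(m-k)}$ primitive. By Lemma 4, there is a unique primitive word $p^*\in W_4^{(m-k)}$ whose area and dinv are those of $p$ exchanged. It is read from the table: its dinv gives $(z,\varepsilon)$, and its area gives $s$. The required involution is
$$
\iota^k(p)\longmapsto\iota^k(p^*).
$$

For example, take $m=2$. The word $0132=\iota(0121)$ has $(A,D)=(6,4)$. It is sent to $\iota(0110)=0220$, which has $(A,D)=(4,6)$.

### 2.3. The Garsia–Haiman formula for $n=4$

Let $Q_m=\sum_{(A,D)\in R_m}q^At^D$, and set $C_4^{(-1)}=0$. The two lemmas give
$$
C_4^{(m)}-q^2t^2\,C_4^{(m-1)}=Q_m\qquad(m\ge0). \tag{3}
$$
We check that $AC_4^{(m)}$ satisfies the same recursion and initial condition. By definition,
$$
g_{(4)}=\frac1{(q-t)(q^2-t)(q^3-t)},\quad
g_{(3,1)}=\frac{1+q+q^2+t}{(q-t)(q^2-t^2)(t-q^3)},\quad
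g_{(2,2)}=\frac{qt-1}{(q-t)^2(q^2-t)(t^2-q)} .
$$

For $0\le d<2m$, the points of $R_m$ on the line $A+D=6m-d$ are those with $A,D\ge\lceil d/2\rceil$. Sum along the lines $d=2j$ and $d=2j+1$, and add the edge $d=2m$:
$$
\begin{aligned}
Q_m&=\sigma\Bigl[\sum_{j=0}^{m-1}\frac{(q^2+t)\,q^{6m-3j-1}t^j}{q-t}+\frac{q^{3m+2}t^m}{q^2-t^2}\Bigr]\\
&=\sigma\Bigl[\frac{q^2(q^2+t)\bigl(q^{6m}-(q^3t)^m\bigr)}{(q-t)(q^3-t)}+\frac{q^2(q^3t)^m}{q^2-t^2}\Bigr]\\
&=\sigma\Bigl[g_{(4)}\,(q^6-q^2t^2)\,q^{6m}+g_{(3,1)}\,(q^3t-q^2t^2)\,(q^3t)^m\Bigr].
\end{aligned}
$$
Since $T_{(4)}=q^6$, $T_{(3,1)}=q^3t$ and $T_{(2,2)}=q^2t^2$, the last line is $AC_4^{(m)}-q^2t^2AC_4^{(m-1)}$. Finally,
$$
g_{(4)}+g_{(3,1)}=-\frac{1+q}{(q-t)^2(q+t)(q^2-t)},
$$
and $(1+q)(t^2-q)+(1+t)(q^2-t)=(q+t)(qt-1)$. Hence $\sigma(g_{(4)}+g_{(3,1)})=-g_{(2,2)}$, which says that $AC_4^{(-1)}=0$. This proves Theorem 1. ∎

*Remark.* The coefficient formulas and unimodality in [LLL] also follow from (3). Put $d=6m-A-D$. The coefficient of $q^At^D$ in $C_4^{(m)}$ vanishes unless $0\le d\le2m$. In that range it counts the integers $k$ with $0\le k\le\min(A,D,d)-d/2$, subject to $k\equiv D-m\pmod2$ when $d=2m$.

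## 3. Proof of Theorem 2

We compute the trace of one operator in two bases. One basis gives the Dyck words. The other gives a constant term, which partial fractions turn into the Garsia–Haiman sum.

Several ingredients come from earlier work, although everything we use is proved here.

* The $H_i$ are the Demazure–Lusztig operators.
* The kernel $K$ is the Cauchy kernel of [BHMPS, Theorem 5.1.1], and the $F_a$ are a version of the nonsymmetric Hall–Littlewood polynomials used there.
* The rotation recursion is in the spirit of Elias and Hogancamp [EH].
* The constant term (11) is Neguț's [N]. Its evaluation in §3.4 follows the residue method of [N, BGLX].

### 3.1. A basis of the polynomial ring

Let $V_n=\mathbb Q(t)[x_1,\dots,x_n]$. For $1\le i<n$ put
$$
\partial_if=\frac{f-f|_{x_i\leftrightarrow x_{i+1}}}{x_i-x_{i+1}},\qquad
\ell_i=x_{i+1}-tx_i,\qquad \theta_i=\ell_i\partial_i,\qquad H_i=1+\theta_i .
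$$
Let $S_i$ be the ring of polynomials symmetric in $x_i,x_{i+1}$. Then $V_n=S_i\oplus\ell_iS_i$, and $H_i$ acts on the two summands as $1$ and $-t$. In particular, $H_i$ is invertible.

For $1\le j\le n$, define $\rho_j:V_n\to V_{n-1}$ by
$$\rho_jf=f(x_1,\dots,x_{j-1},0,x_j,\dots,x_{n-1}).$$
Clearly $H_i$ and $H_j$ commute if $|i-j|>1$. Also, as operators,
$$
H_ix_{i+1}H_i=tx_i,\qquad \rho_iH_i=\rho_{i+1},\qquad H_iH_{i+1}H_i=H_{i+1}H_iH_{i+1}. \tag{4}
$$
The first relation is $S_i$-linear, and it holds on the basis $1,x_{i+1}$ because $H_i(x_{i+1})=tx_i$. The second follows by setting $x_i=0$ in the definition of $H_i$. For the third, take $i=1$. The Leibniz rule gives
$$
\theta_1\theta_2\theta_1-t\theta_1=\ell_1\ell_2(x_3-tx_1)\,\partial_1\partial_2\partial_1,\qquad
\theta_2\theta_1\theta_2-t\theta_2=\ell_1\ell_2(x_3-tx_1)\,\partial_2\partial_1\partial_2 .
$$
These agree, since both triple divided differences are antisymmetrization followed by division by the Vandermonde product. As $\theta_i^2=-(1+t)\theta_i$, this equality is the third relation.

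Define
$$
\pi=\pi_n=x_nH_{n-1}\cdots H_1=t^{n-1}H_{n-1}^{-1}\cdots H_1^{-1}x_1, \tag{5}
$$
where the two forms agree by (4). For $a\in\mathbb Z^n$ let $\hat a=(a_2,\dots,a_n,a_1+1)$. Define $F_a\in V_n$ for $a\in\mathbb N^n$ recursively by
$$
F_\varnothing=1,\qquad F_{(a,0)}=F_a,\qquad F_{\hat a}=\pi F_a .
$$
The operator $\pi$ is injective, raises degree by $1$, and has image $x_nV_n$. So $V_n=V_{n-1}\oplus\pi V_n$. By induction, the $F_a$ form a basis of $V_n$, and $F_a$ is homogeneous of degree $|a|=\sum a_i$.

**Lemma 5.** *We have*
$$
\pi^n=t^{\binom n2}x_1\cdots x_n, \tag{6}
$$
$$
\rho_jF_a=\begin{cases}F_{(a_1,\dots,a_{j-1},a_{j+1},\dots,a_n)}&\text{if }a_j=0,\\0&\text{if }a_j>0.\end{cases} \tag{7}
$$

*Proof.* By (4), $\pi H_{i+1}=H_i\pi$ for $1\le i\le n-2$, and $H_{n-1}\pi=t\pi_{n-1}$. Therefore
$$
\pi^n=x_nH_{n-1}\cdots H_1\pi^{n-1}=x_n(H_{n-1}\pi)^{n-1}=t^{n-1}x_n\pi_{n-1}^{\,n-1},
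$$
and (6) follows by induction on $n$.

Formula (7) is clear for $j=n$. For $j<n$, the relation $\rho_jH_j=\rho_{j+1}$ gives $\rho_j\pi_n=\pi_{n-1}\rho_{j+1}$. So (7) follows from the recursion for $F_a$, by induction on $n+|a|$. ∎

### 3.2. One operator and its matrix

Put
$$
\Omega(x)=\prod_{j=1}^n\frac1{1-1/x_j}\prod_{i<j}\frac{1-x_i/x_j}{1-tx_i/x_j},\qquad
K(z,x)=\frac{\prod_{i<j}(1-tz_i/x_j)}{\prod_{i\le j}(1-z_i/x_j)} .
$$
Every factor $1/(1-u)$ is expanded as $\sum_ku^k$. This gives formal power series in $1/x_1,\ x_1/x_2,\ \dots,\ x_{n-1}/x_n$ whose coefficients are polynomials in $z_1,\dots,z_n$. Writing CT for the constant term in $x$, we can therefore define $P=P_n:V_n\to V_n$ by
$$
(Pf)(z)=\operatorname{CT}\,f(x)\,\Omega(x)\,K(z,x).
$$
Here $P_0$ is the identity.

**Lemma 6.** *We have*
$$P_nf=P_{n-1}f\quad\text{for }f\in V_{n-1}, \tag{8}$$
$$PH_i=H_iP, \tag{9}$$
$$P\pi=(\pi+t^{n-1}\rho_1)P. \tag{10}$$

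*Proof.* In (8) no positive power of $x_n$ occurs. So taking the constant term in $x_n$ deletes every factor containing $x_n$.

For (9), write $1,2$ for the indices $i,i+1$, and write $\ell=\ell_i$. The series $\ell(x)\Omega(x)$ is antisymmetric in $x_1,x_2$. Hence $\operatorname{CT}\ell\,\Omega\, h=0$ whenever $h$ is symmetric in $x_1,x_2$. The kernel $K$ is a series symmetric both in $x_1,x_2$ and in $z_1,z_2$, multiplied by
$$
(x_2-tz_1)(x_1-z_2)=x_1x_2+tz_1z_2-\frac{t(x_1+x_2)(z_1+z_2)+\ell(x)\ell(z)}{1+t}.
$$
Thus $K=K'+\ell(x)\ell(z)K''$, with $K'$ and $K''$ symmetric in both pairs. For $f\in S_i$ only the first term contributes to $Pf$, and for $f\in\ell S_i$ only the second does. So $P$ preserves both eigenspaces of $H_i$.

For (10), note that $z_n$ occurs in $K$ only in the factor $1/(1-z_n/x_n)$. Hence $x_nK=z_nK+x_nK|_{z_n=0}$, that is, $Px_n=x_nP+\rho_nPx_n$. Using (9), both forms in (5), and $\rho_{i+1}H_i^{-1}=\rho_i$, we get
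$$
P\pi=\pi P+\rho_nP\pi=\pi P+t^{n-1}\rho_1Px_1 .
$$
Finally, $\rho_1Px_1=\rho_1P$. Indeed, when $z_1=0$, the series $(x_1-1)f\,\Omega K$ contains only positive powers of $x_1$. ∎

For $a,b\in\mathbb Z^n$ put
$$
\langle b,a\rangle=\sum_{i\ne j}\bigl(b_i-a_j+[i<j]\bigr)_+,\qquad d(a,b)=\langle b,a\rangle-\langle b,b\rangle,
$$
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one.

**Lemma 7.** *For $b\in\mathbb N^n$, we have $PF_b=\sum_{a}t^{d(a,b)}F_a$, summed over all $a\in\mathbb N^n$ with $a\le b$ coordinatewise.*

*Proof.* Induct along the recursion for $F_b$. The step $b\to(b,0)$ follows from (8) and $d((a,0),(b,0))=d(a,b)$. For the step $b\to\hat b$, (10) and (7) give
$$
PF_{\hat b}=\sum_{a\le b}t^{d(a,b)}F_{\hat a}+\sum_{a\le b,\ a_1=0}t^{d(a,b)+n-1}F_{(a_2,\dots,a_n,0)} .
$$
Every index $\le\hat b$ occurs exactly once. The exponents in the first sum are correct because $\langle\hat b,\hat a\rangle=\langle b,a\rangle$, term by term. In the second sum, the index is obtained by changing $a_1$ from $0$ to $-1$ and then rotating. That change raises each of the $n-1$ terms $(b_i-a_1)_+$ by $1$, as required. ∎

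### 3.3. The trace

Define $\Phi:V_{n-1}\to V_{n-1}$ by
$$\Phi f=\rho_1P_n\bigl((x_1\cdots x_n)^mf\bigr).$$
Let $\operatorname{tr}_q\Phi=\sum_kq^k\operatorname{tr}\Phi_k$, where $\Phi_k$ is the diagonal block of $\Phi$ in degree $k$. This can be computed in any homogeneous basis.

**In the basis $F_c$.** Let $c\in\mathbb N^{n-1}$, and put
$$c_n=0,\qquad a=(0,c_1,\dots,c_{n-1}),\qquad b=(c_1+m,\dots,c_n+m).$$
By (6), $(x_1\cdots x_n)^mF_c=t^{-m\binom n2}F_b$. By Lemma 7 and (7), the coefficient of $F_c$ in $\Phi F_c$ is $t^{d(a,b)-m\binom n2}$ if $a\le b$, and $0$ otherwise. The condition $a\le b$ says exactly that $\gamma=(c_n,\dots,c_1)$ is an $m$-Dyck word.

Assume this condition. Add to $\langle b,a\rangle$ the terms with $i=j$, whose sum is $mn$, and shift $j$ cyclically:
$$
\langle b,a\rangle+mn=\sum_{i,j}\bigl(m+c_i-c_j+[i\le j]\bigr)_+-n .
$$
The correction $-n$ arises because the terms with $j=n$ each exceed by $1$ the terms with $a_1$ that they replace. Removing the diagonal, whose sum is $n(m+1)$, gives
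$$\langle b,a\rangle=\sum_{i\ne j}\bigl(m+c_i-c_j+[i<j]\bigr)_+ .$$

For $i<j$, let $h$ be the gap between the letters $c_i$ and $c_j$ of $\gamma$. Then $\{c_i-c_j+1,\ c_j-c_i\}=\{h+1,-h\}$. So this pair contributes
$$(m+h+1)+(m-h)_+-(h+1)=m+(m-h)_+$$
to $d(a,b)$. Hence $d(a,b)=m\binom n2+\operatorname{dinv}\gamma$. Since $\deg F_c=\operatorname{area}\gamma$, we conclude that $\operatorname{tr}_q\Phi=C_n^{(m)}$.

**In the monomial basis.** The diagonal entry at $x^c$ is the coefficient of $z^c$ in
$$\operatorname{CT}\,(x_1\cdots x_n)^mx^c\,\Omega(x)\,K\bigl((0,z_1,\dots,z_{n-1}),x\bigr).$$
Multiplying by $q^{|c|}$ and summing over $c$ amounts to substituting $z_i=qx_i$ in this kernel. Therefore
$$
C_n^{(m)}=\operatorname{CT}\ \prod_{j=1}^n\frac{x_j^m}{1-1/x_j}\ \prod_{j=2}^n\frac1{1-qtx_{j-1}/x_j}\ \prod_{i<j}\omega(x_i/x_j),
\qquad \omega(u)=\frac{(1-u)(1-qtu)}{(1-qu)(1-tu)} . \tag{11}
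$$

### 3.4. Evaluating the constant term

For a partition $\mu$, let $s$ run over its addable cells and $r$ over its removable cells. There is one more $s$ than there are $r$, and the monomials $s$ and $qtr$ are all distinct. Summing $B_\mu$ by rows and telescoping over rows of equal length gives $1-MB_\mu=\sum s-qt\sum r$. Hence
$$
Y_\mu(x):=\frac1{1-1/x}\prod_{c\in\mu}\omega(c/x)=\frac{\prod_r(1-qtr/x)}{\prod_s(1-s/x)} .
$$

We have $\omega(\infty)=1$ and $\omega(u)=1-Mu+O(u^2)$. So $x/Y_\mu(x)-(x-1)$ vanishes at $x=0$ and tends to $MB_\mu$ as $x\to\infty$. It therefore has a partial fraction expansion
$$
\frac{x}{Y_\mu(x)}-(x-1)=\sum_r\frac{\beta_{\mu,r}}{1-qtr/x}.
$$
Evaluating at $x=\infty$ and at $x=s$ gives
$$
\sum_r\beta_{\mu,r}=MB_\mu,\qquad \sum_r\frac{\beta_{\mu,r}}{1-qtr/s}=1-s. \tag{12}
$$
Let $\alpha_{\mu,s}$ be the value of $(1-s/x)Y_\mu(x)$ at $x=s$.

**Lemma 8.** *If $\lambda=\mu\cup\{s\}$, then $\alpha_{\mu,s}/w_\mu=s\,\beta_{\lambda,s}/w_\lambda$.*

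*Proof.* Put $Z(x)=(1-s/x)Y_\mu(x)$, so that $\alpha_{\mu,s}=Z(s)$. From $Y_\lambda(x)=Y_\mu(x)\,\omega(s/x)$ we get $\beta_{\lambda,s}=sM/Z(qts)$. So we must show that
$$
\frac{w_\lambda}{w_\mu}=\frac{Ms^2}{Z(s)Z(qts)} . \tag{13}
$$

Let $s=q^it^j$. The diagram $\mu$ is the union of its first $j$ rows and its first $i$ columns, which meet in a rectangle. Inclusion–exclusion gives
$$
1-MB_\mu-s=s(1-t)\sum_{c\text{ above }s}q^{a+1}t^{-l-1}+s(1-q)\sum_{c\text{ left of }s}t^{l+1}q^{-a-1}.
$$
The sums run over the cells of $\mu$ in the column and in the row of $s$, and $a,l$ are their arms and legs in $\mu$. This identity factors $Z$. A cell above $s$ contributes $(1-sq^{a+1}t^{-l}/x)/(1-sq^{a+1}t^{-l-1}/x)$ to $Z(x)$, and it accounts for a factor $t^2$ of $s^2$. Its total contribution to the right side of (13) is
$$
t^2\,\frac{(1-q^{a+1}t^{-l-1})(1-q^at^{-l-2})}{(1-q^{a+1}t^{-l})(1-q^at^{-l-1})}
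=\frac{(q^a-t^{l+2})(t^{l+1}-q^{a+1})}{(q^a-t^{l+1})(t^l-q^{a+1})} .
$$
This is the change in its factor of $w$ when its leg grows by $1$. Cells to the left of $s$ are treated symmetrically, and $s$ itself contributes $M$ to $w_\lambda$. ∎

Now take the constant terms in (11) in the order $x_1,x_2,\dots$. We use the rule that the constant term of $G(x)/(1-s/x)$ is $G(s)$ when $G$ contains only nonnegative powers of $x$.

We claim that after $k$ steps the result is a sum over pairs $(\mu,r)$, with $\mu\vdash k$ and $r$ a removable cell of $\mu$. The term for $(\mu,r)$ is
$$
\frac{T_\mu^{m+1}\Pi_\mu}{w_\mu}\,\beta_{\mu,r} \tag{14}
$$
times the factors of (11) that involve some $x_j$ with $j>k$. In these factors, $x_1,\dots,x_k$ are set equal to the cells of $\mu$, with $x_k=r$. The order of the other cells does not matter.

For $k=1$ the rule sets $x_1=1$, and (14) equals $M/M=1$. In the next step, the factors containing negative powers of $x=x_{k+1}$ multiply to
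$$
\frac{Y_\mu(x)}{1-qtr/x}=\sum_s\frac{\alpha_{\mu,s}}{1-qtr/s}\cdot\frac1{1-s/x},
$$
by partial fractions in $1/x$. So $x$ is set equal to an addable cell $s$. Put $\lambda=\mu\cup\{s\}$ and sum over $r$. By (12) and Lemma 8, the coefficient for $(\lambda,s)$ is
$$
s^m\,\frac{T_\mu^{m+1}\Pi_\mu}{w_\mu}\,\alpha_{\mu,s}\,(1-s)=\frac{T_\lambda^{m+1}\Pi_\lambda}{w_\lambda}\,\beta_{\lambda,s}.
$$
This proves the claim.

At $k=n$ no factors remain. Summing (14) over $r$ by (12) gives
$$
C_n^{(m)}=\sum_{\mu\vdash n}\frac{T_\mu^{m+1}\Pi_\mu\,MB_\mu}{w_\mu}=AC_n^{(m)} .
$$
This proves Theorem 2. ∎
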